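\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Uniform Steiner bundles and binary forms]
{Uniform Steiner bundles and gradients of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Marchesi and Mir\'o-Roig that the
ranks of the 1-type uniform Steiner bundles on $\PP^n$ with $c_1=-c\le-2$ and
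no trivial summands are exactly the integers from $c+2(n-1)$ to $cn$. Explicit
examples of all these ranks come from the gradient of a binary form, and their
uniformity follows from the quotient rule.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on $\PP^n$ is uniform when it splits in the same way on all
lines. Steiner bundles are a good place to look for uniform bundles, because
each of them is given by a single matrix of linear forms. The first case is
that of the 1-type uniform ones, whose restriction to any line $L$ involves
only $\OO_L(-1)$ and $\OO_L$. Marchesi and Mir\'o-Roig determined their
possible ranks and first Chern classes in \cite[Theorems 10 and 13]{MM} (we
follow the numbering of the arXiv version).

\vskip 2mm
The purpose of this note is to prove their theorem with as few tools as
possible. The long part of the original proof is the construction of a bundle
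of minimal rank. We replace it by the formula
$$
(u,p)\longmapsto \Big(u\,\frac{\partial p}{\partial s},\
u\,\frac{\partial p}{\partial t}\Big),
$$
where $u$ and $p$ are binary forms of degrees $c-1$ and $n$. The target has
exactly the required dimension, and uniformity on all lines at once amounts to
the fact that a rational function with zero gradient is constant. For the lower
bound we use a known count of matrices of rank two \cite{DMR,BF}, of which only
the easy inequality is needed. No higher cohomology, Grassmannians, quiver
representations or case distinctions occur.

\vskip 2mm
Section 2 contains the definitions, an account of earlier proofs and a
criterion for uniformity. In Section 3 we give the construction (Example
\ref{ex}) and prove the main result (Theorem \ref{main}). We then deduce the
reduction to minimal rank of \cite[Theorem 14]{MM}. Section 4 consists of two
remarks on the construction.

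\vskip 2mm
\noindent{\bf Notation.} As in \cite{MM}, the ground field $\KK$ is
algebraically closed of characteristic $0$. We fix integers $n,c\ge2$, write
$\PP^n=\PP(V)$ for the space of lines in $V=\KK^{n+1}$, and set
$$N=2(c+n-1).$$
If $A$ is a $c\times m$ matrix of linear forms on $V$, then $A(p)$ is its value
at $p\in V$. Elements of $\KK^c$ are row vectors. Linear combinations of
columns always have coefficients in $\KK$.

\section{Preliminaries}

We begin with the objects to be studied.

\begin{Definition}
A {\em Steiner bundle} on $\PP^n$ is the kernel $\EE$ in an exact sequence
$$
0\longrightarrow\EE\longrightarrow\OO_{\PP^n}^{m}
\stackrel{A}{\longrightarrow}\OO_{\PP^n}(1)^c\longrightarrow0 .
$$
It is {\em 1-type uniform} if its restriction $\EE_L$ to every line $L$ is a
sum of copies of $\OO_L(-1)$ and $\OO_L$. As $\rk\EE=m-c$ and $c_1(\EE)=-c$,
this means that $\EE_L\simeq\OO_L(-1)^c\oplus\OO_L^{m-2c}$.
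\end{Definition}

\begin{Remark}\label{trivial}
The bundle $\EE$ has no trivial summands if and only if the columns of $A$ are
linearly independent. Indeed, a trivial summand gives a non-zero section of
$\EE$, which is a relation among the columns. Conversely, given a relation,
column operations produce a zero column, and this splits off $\OO_{\PP^n}$.
\end{Remark}

Let us review the earlier approaches to the rank of these bundles. In
\cite{MM}, the Koszul complex of a line is used to produce a Steiner bundle on
the Grassmannian of lines, and the lower bound is deduced from a theorem of
Arrondo and Marchesi \cite{AM} on such bundles. Sharpness is obtained from
matrices built one variable at a time and examined on lines case by case.

Bissinger and Farnsteiner \cite{BF} later proved a dimension bound and an
existence theorem for relative $d$-projective representations of Kronecker
quivers, in any characteristic. For $d=2$ these recover the theorem through an
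equivalence of categories with Steiner bundles (see also
\cite[Section 1]{Bi}). The underlying problem of linear algebra had in fact been
solved over $\mathbb C$ in operator theory. Davidson, Marcoux and Radjavi
\cite[Theorem 1.2]{DMR} found the least dimension of a $k$-transitive space of
matrices, and condition \eqref{star} below says that the columns of $A$ span a
2-transitive space. Their lower bound combines a duality of Azoff \cite{Az}
with the dimension formula for determinantal varieties. For sharpness they build
the annihilator diagonal by diagonal from Vandermonde vectors, add up the
dimensions, and bound the rank of its elements by means of triangular
submatrices.

The idea of our lower bound is theirs, with one block matrix in place of the
dimension formula. The only result that we quote is the following case of the
projective dimension theorem \cite[Theorem I.7.2]{H}.

\begin{Proposition}\label{dim}
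A closed subset of dimension at least $d$ of a projective space meets every
linear subspace of codimension at most $d$.
\end{Proposition}

We close the section with the criterion for uniformity. It appears in
\cite[Section 3]{MM}, as an extension of \cite[Lemme 1]{D}, and in the language
of quivers in \cite[Proposition 1.2.1]{Bi}. We prove it by column reduction.

\begin{Lemma}\label{crit}
A $c\times m$ matrix $A$ of linear forms defines a 1-type uniform Steiner
bundle if and only if, for all linearly independent $p,q\in V$ and all
$u,v\in\KK^c$,
\begin{equation}\label{star}
uA(p)+vA(q)=0\quad\Longrightarrow\quad u=v=0.\tag{$*$}
\end{equation}
\end{Lemma}

\begin{proof}
On the line $L$ with points $yp+zq$ we have $A_L=yA(p)+zA(q)$, and \eqref{star}
says that the $2c\times m$ matrix
$M=\left[\begin{smallmatrix}A(p)\\A(q)\end{smallmatrix}\right]$ has rank $2c$.
If $A$ defines a 1-type uniform bundle $\EE$, then $\ker M=H^0(\EE_L)$ has
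dimension $m-2c$, so $\rk M=2c$.

Conversely, if $\rk M=2c$, column operations turn $M$ into $[\,I_{2c}\mid0\,]$,
and hence $A_L$ into $[\,yI_c\mid zI_c\mid0\,]$. This map is surjective at each
point of $L$ and its kernel is $\OO_L(-1)^c\oplus\OO_L^{m-2c}$. Since $L$ is
arbitrary, $A$ is surjective and its kernel is 1-type uniform.
\end{proof}

\section{1-type uniform bundles}

We first construct the bundles which will turn out to have minimal rank.

\begin{Example}\label{ex}
Let $S_d$ be the $(d+1)$-dimensional space of forms of degree $d$ in $s,t$.
Using monomial bases, identify
$$V=S_n,\qquad \KK^c=S_{c-1},\qquad \KK^N=S_{c+n-2}\oplus S_{c+n-2}.$$
Define a $c\times N$ matrix $B$ of linear forms by the bilinear formula
$$uB(p)=(up_s,\ up_t),$$
where subscripts denote partial derivatives. We claim that $B$ satisfies
\eqref{star}.

Let $p,q$ be linearly independent and suppose that
$$up_s+vq_s=0,\qquad up_t+vq_t=0 .$$
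Euler's identity gives $up+vq=0$, that is, $v=-up/q$. Substituting, the two
equations become
$$uq\,(p/q)_s=0,\qquad uq\,(p/q)_t=0 .$$
Since $p/q$ is not constant, $u=0$, and then $v=0$. This proves the claim.

In the coordinates $p=\sum x_js^{n-j}t^j$, the matrix $B$ consists of two
blocks, whose rows are the successive shifts of
$(nx_0,(n-1)x_1,\dots,x_{n-1})$ and of $(x_1,2x_2,\dots,nx_n)$. For instance,
when $n=c=3$,
$$
B=\left[\begin{array}{ccccc|ccccc}
3x_0&2x_1&x_2&0&0&x_1&2x_2&3x_3&0&0\\
0&3x_0&2x_1&x_2&0&0&x_1&2x_2&3x_3&0\\
0&0&3x_0&2x_1&x_2&0&0&x_1&2x_2&3x_3
\end{array}\right].
$$
\end{Example}

We can now prove \cite[Theorem 13]{MM}, whose case $n=2$ is
\cite[Theorem 10]{MM}.

\begin{Theorem}[Marchesi and Mir\'o-Roig]\label{main}
Let $\EE$ be a 1-type uniform Steiner bundle of rank $r$ on $\PP^n$, with
$c_1(\EE)=-c\le-2$ and no trivial summands. Then
$$c+2(n-1)\le r\le cn .$$
Conversely, every integer $r$ in this range is the rank of such a bundle.
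\end{Theorem}

\begin{proof}
Let $A$ be the $c\times m$ matrix defining $\EE$, so that $m=r+c$ and the
bounds read $N\le m\le c(n+1)$. By Remark \ref{trivial}, the columns of $A$ are
independent vectors of $(V^*)^c$. Hence $m\le c(n+1)$.

For the lower bound, view $\KK^c\otimes V$ as the space of $c\times(n+1)$
matrices, and let $X$ be the closed cone of those of rank at most $2$. The
columns of $A$ are the components of the linear map
$$\Phi_A:\KK^c\otimes V\longrightarrow\KK^m,\qquad u\otimes p\longmapsto uA(p).$$
The elements of $X$ are the tensors $u\otimes p+v\otimes q$ with $p,q$
independent, so \eqref{star} means that $X\cap\ker\Phi_A=\{0\}$. Now $X$
contains all the matrices
$$
\begin{bmatrix}P&Q\\R&RP^{-1}Q\end{bmatrix},\qquad P\in GL(2,\KK),
$$
and these form a variety of dimension $4+2(n-1)+2(c-2)=N$. Thus
$\dim\PP(X)\ge N-1$, and Proposition \ref{dim} gives
\begin{equation}\label{low}
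\rk\Phi_A\ge N\quad\text{for every matrix $A$ satisfying \eqref{star}.}
\end{equation}
By Lemma \ref{crit} this applies to the matrix of $\EE$, so $m\ge N$.

Finally, let $N\le m\le c(n+1)$. The $N$ columns of the matrix $B$ of Example
\ref{ex} are independent by \eqref{low}. Append $m-N$ further columns, keeping
them all independent. Appending columns preserves \eqref{star}. By Lemma
\ref{crit} and Remark \ref{trivial}, the new matrix defines a 1-type uniform
Steiner bundle of rank $m-c$ with no trivial summands.
\end{proof}

\begin{Remark}
The appended columns may be taken from the standard basis of $(V^*)^c$, so that
each has a single variable as its only non-zero entry. If $r=cn$, the columns of
any defining matrix form a basis of $(V^*)^c$. Changing it to the standard
basis shows that $\EE\simeq\Omega^1_{\PP^n}(1)^c$.
\end{Remark}

The relation between bundles of different ranks stated in
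\cite[Theorem 14]{MM} follows in a few more lines. Compare
\cite[Section 2.3]{BF}, where Noether normalization is used.

\begin{Theorem}
Every 1-type uniform Steiner bundle $\EE$ on $\PP^n$ with $c_1(\EE)=-c\le-2$ is
an extension
$$0\longrightarrow\FF\longrightarrow\EE\longrightarrow\OO_{\PP^n}^{\alpha}
\longrightarrow0,$$
where $\alpha\ge0$ and $\FF$ is a 1-type uniform Steiner bundle of rank
$c+2(n-1)$.
\end{Theorem}

\begin{proof}
The $N$ components of $\Phi_B$ have no common zero on $\PP(X)$, so
$\dim\PP(X)\le N-1$ by Proposition \ref{dim}. Let $A$ be the $c\times m$ matrix
of $\EE$. The components of $\Phi_A$ have no common zero on $\PP(X)$ either.
Hence, given a non-empty closed set $Y\subset\PP(X)$, a general linear
combination of them vanishes identically on no irreducible component of $Y$,
and so cuts $Y$ in a set of smaller dimension.

Starting from $\PP(X)$, we reach the empty set after $N$ such cuts. We obtain
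$N$ combinations of the columns of $A$ which form a matrix $A'$ satisfying
\eqref{star}. They are independent by \eqref{low}, so column operations bring
$A$ to the form $[\,A'\mid C\,]$. By Lemma \ref{crit}, $A'$ is surjective and
$\FF=\ker A'$ is 1-type uniform of rank $N-c$. The projection to the last $m-N$
coordinates therefore maps $\EE$ onto $\OO_{\PP^n}^{m-N}$ with kernel $\FF$.
\end{proof}

\section{Final remarks}

Example \ref{ex} has several relatives. Multiplication of binary forms,
$(u,p)\mapsto up$, defines the bundles of Schwarzenberger \cite{Sc}, and we have
replaced $p$ by its gradient. The verification of \eqref{star} is the classical
Wronskian test for two polynomials. Forbes and Shpilka \cite{FS} also use
polynomials to produce linear forms with no common non-trivial zero of low rank.
Moreover, $\ker\Phi_B$ is spanned by the matrices whose non-zero entries are
$1,-2,1$ in consecutive places of an antidiagonal, and subspaces of this kind
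are studied through their minors by Bag and Dey \cite{BD}. We therefore claim
no novelty for the subspace itself. What the gradient provides is the defining
matrix, its size and its uniformity from a single formula.

\vskip 2mm
The characteristic of $\KK$ was used only in Example \ref{ex}, which can be
adapted to any algebraically closed field. Choose pairwise independent vectors
$(a_j,b_j)\in\KK^2$, $0\le j\le n$, with $b_0=a_n=0$, and replace the two partial
derivatives by the linear maps $S_n\to S_{n-1}$ given by
$$D_1(s^{n-j}t^j)=a_js^{n-j-1}t^j,\qquad D_2(s^{n-j}t^j)=b_js^{n-j}t^{j-1}.$$
Condition \eqref{star} depends only on the span of $p$ and $q$, so we may assume
that their terms of lowest degree in $t$ are $s^{n-i}t^i$ and $s^{n-j}t^j$ with
$i<j$. The coefficient of $s^{2n-i-j-1}t^{i+j-1}$ in the determinant
$D_1p\,D_2q-D_2p\,D_1q$ is then $a_ib_j-a_jb_i\ne0$, and \eqref{star} follows by
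Cramer's rule. Thus the proof of Theorem \ref{main} yields explicit matrices in
every characteristic.

\begin{thebibliography}{DMR}

\bibitem[AM]{AM} E. Arrondo and S. Marchesi, {\em Jumping pairs of Steiner
bundles}, Forum Math. {\bf 27} (2015); arXiv:1208.0571.

\bibitem[Az]{Az} E. A. Azoff, {\em On finite rank operators and
preannihilators}, Mem. Amer. Math. Soc. {\bf 64} (1986), no. 357.

\bibitem[BD]{BD} P. Bag and S. Dey, {\em A subspace of maximal dimension with
bounded Schmidt rank}, arXiv:1804.04204.

\bibitem[Bi]{Bi} D. Bissinger, {\em Uniform Steiner bundles on $\PP^n$ and
reflection functors}, arXiv:2509.02014.

\bibitem[BF]{BF} D. Bissinger and R. Farnsteiner, {\em Representations of
Kronecker quivers and Steiner bundles on Grassmannians}, arXiv:2403.00079.

\bibitem[DMR]{DMR} K. R. Davidson, L. W. Marcoux and H. Radjavi, {\em Transitive
spaces of operators}, Integral Equations Operator Theory {\bf 61} (2008),
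187--210; arXiv:0706.2449.

\bibitem[D]{D} J.-M. Dr\'ezet, {\em Exemples de fibr\'es uniformes non
homog\`enes sur $\PP_n$}, C. R. Acad. Sci. Paris S\'er. A {\bf 291} (1980),
125--128.

\bibitem[FS]{FS} M. A. Forbes and A. Shpilka, {\em On identity testing of
tensors, low-rank recovery and compressed sensing}, arXiv:1111.0663.

\bibitem[H]{H} R. Hartshorne, {\em Algebraic Geometry}, Graduate Texts in
Mathematics {\bf 52}, Springer, 1977.

\bibitem[MM]{MM} S. Marchesi and R. M. Mir\'o-Roig, {\em Uniform Steiner
bundles}, Ann. Inst. Fourier {\bf 71} (2021), no. 2, 447--472;
arXiv:2005.08253.

\bibitem[Sc]{Sc} R. L. E. Schwarzenberger, {\em Vector bundles on the projective
plane}, Proc. London Math. Soc. (3) {\bf 11} (1961), 623--640.

\end{thebibliography}

\end{document}
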